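\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE A strong invariance principle for the periodogram\\[4pt] at all frequencies simultaneously}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

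\bigskip

We couple the discrete Fourier transform of a weakly dependent stationary sequence with that of a Gaussian white noise, weighted by the square root of the spectral density. The error is almost surely $O(\sqrt n)$, uniformly over all frequencies. This order is optimal for every non-Gaussian process covered by the theorem. For iid variables such a coupling exists if and only if $\E(X_0^2\one_{|X_0|>x})=O(1/\log x)$. It follows that, outside a single null set, the periodogram has at every frequency the iterated logarithm behavior of the Gaussian one, and that it stays bounded on a set of frequencies of Hausdorff dimension one. The proofs steer a Gaussian martingale along a non-Gaussian one by means of a barrier function from discrepancy theory. They also give a coupling form of Spencer's theorem. The examples include functions of linear processes, iterated random functions, absolutely regular sequences and Markov chains.

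\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a centered stationary sequence with spectral density $f$. Its Fourier transform and its periodogram are
\[
S_n(t)=\sum_{k=1}^n\e^{ikt}X_k\,,\qquad I_n(t)=\frac{|S_n(t)|^2}{2\pi n}\,,\qquad t\in[0,2\pi]\,.
\]
Much of spectral analysis rests on the idea that $S_n(t)$ behaves like $\sqrt{2\pi f(t)}\,W_n(t)$, where
\[
W_n(t)=\sum_{k=1}^n\e^{ikt}Z_k
\]
and the $Z_k$ are independent standard normal variables.

Several limit theorems support this idea. Peligrad and Wu \cite{PW} proved the central limit theorem at almost every frequency for regular sequences. Cuny, Merlev\`ede and Peligrad \cite{CMP} proved that $\limsup_nI_n(t)/\log\log n=f(t)$ almost surely. They obtained this for almost every $t$ under a logarithmic projective condition, and for a given $t$ under stronger conditions, and they observed that a null set of frequencies may behave differently. In these results the frequency is chosen before the sample. The maximum over the frequencies was studied by An, Chen and Hannan \cite{ACH}, Davis and Mikosch \cite{DM} and Lin and Liu \cite{LL}. The Gumbel limits in \cite{DM,LL} rest on Gaussian approximation at a bounded number of frequencies at a time.

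In this paper we ask whether one white noise can serve for all frequencies and all sample sizes at once. If $Z$ is independent of $X$, the supremum over $t$ of the error is of order $\sqrt{n\log n}$, as in Salem and Zygmund \cite{SZ}. To transfer the law of the iterated logarithm one needs $o(\sqrt{n\log\log n})$. Parseval's identity rules out $o(\sqrt n)$ unless $X$ is Gaussian. We prove that the best conceivable order is attained:
\[
\sup_t\big|S_n(t)-\sqrt{2\pi f(t)}\,W_n(t)\big|=O(\sqrt n)\qquad\P\text{-a.s.}
\]

The difficulty is that about $n$ linear forms in $n$ variables have to be matched, each within a bounded number of standard deviations. The strong approximations of \cite{KMT,BLW} control partial sums, which corresponds to a single frequency. High-dimensional couplings are available (see \cite{Zhai,EMZ} and the survey part of \cite{CMU}). To our knowledge, none of them improves on the independent coupling in the supremum norm when the dimension is comparable to $n$.

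The factor $\sqrt{\log n}$ that must be removed is the one that Spencer \cite{Sp} removed in his theorem on the discrepancy of set systems. There one is free to choose the signs, whereas here both laws are prescribed. Following Eldan, Mikulincer and Zhai \cite{EMZ}, we embed the data in a continuous martingale and compare its bracket with a deterministic one. Random walks that protect the most endangered constraints come from Bansal \cite{Ba} and Lovett and Meka \cite{LM}, and potentials of power type from \cite{BLV,PV}. The new step is to use such a potential to choose the correlation between two martingales, which leaves the law of each one unchanged.

Section \ref{sres} states the results and Section \ref{sproofs} proves them. Section \ref{sex} gives examples, and the Appendix collects some elementary tools.

\section{Main results}\label{sres}

Throughout, $(X_k)_{k\in\Z}$ is a strictly stationary and ergodic sequence of centered real random variables in ${\mathbb L}^2$, and ${\mathcal F}_0=\sigma(X_k,k\le0)$. The spectral density is normalized by $\E(X_0X_k)=\int_0^{2\pi}\e^{ikt}f(t)\,dt$. The probability space is enlarged whenever necessary. A \emph{white noise} is a sequence of independent standard normal variables. We write $\|\cdot\|_q$ for the norm of ${\mathbb L}^q$, $|\cdot|_q$ for the entrywise $\ell^q$ norm of a vector or a matrix, and $\|\cdot\|_\op$ for the Euclidean operator norm.

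We measure dependence by the cost of making the future independent of the past:
\[
\kappa(n)=\inf\Big\|\sum_{k=1}^n|X_k-X_k^*|\Big\|_2\,.
\]
The infimum is over all vectors $(X_1^*,\dots,X_n^*)$ that are distributed as $(X_1,\dots,X_n)$ and independent of ${\mathcal F}_0$. This is an ${\mathbb L}^2$ form of the very weak Bernoulli and $\tau$-dependence coefficients \cite{Eb,DP}. It is nondecreasing in $n$.

\begin{theorem}\label{main}
Assume that $\E|X_0|^p<\infty$ for some $p>2$ and that
\begin{equation}\label{cond}
\sum_{n\ge2}\frac{\sqrt{\log n}}{n^{3/2}}\,\kappa(n)<\infty\,.
\end{equation}
Then $(X_k)$ has a continuous spectral density $f$, and there are a white noise $(Z_k)_{k\ge1}$ and a constant $C$ such that
\begin{equation}\label{sip}
\limsup_{n\to\infty}\frac1{\sqrt n}\sup_{t\in[0,2\pi]}\big|S_n(t)-\sqrt{2\pi f(t)}\,W_n(t)\big|\le C\qquad\P\text{-a.s.}
\end{equation}
\end{theorem}

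Condition \eqref{cond} has the shape of the Maxwell--Woodroofe condition \cite{MW}, with an extra weight $\sqrt{\log n}$. Note that $\kappa(n)\ge\sup_t\|\E(S_n(t)|{\mathcal F}_0)\|_2$. By the triangle inequality, \eqref{cond} holds as soon as there is a copy $(X_k^*)_{k\ge1}$ of $(X_k)_{k\ge1}$, independent of ${\mathcal F}_0$, with
\begin{equation}\label{cond2}
\sum_{k\ge2}\sqrt{\frac{\log k}k}\;\|X_k-X_k^*\|_2<\infty\,.
\end{equation}

\begin{remark}
Theorem \ref{main} does not contain the results of \cite{CMP} for almost every frequency, whose hypotheses allow an unbounded spectral density. We do not know whether the weight $\sqrt{\log n}$ can be dropped from \eqref{cond}.
\end{remark}

The rate in \eqref{sip} cannot be improved for any single non-Gaussian process.

\begin{proposition}\label{opt}
Assume that $(X_k)$ has a continuous spectral density and is not a Gaussian process. Then there is $c>0$ such that, for every white noise defined on the same space,
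\[
\liminf_{n\to\infty}\frac1{\sqrt n}\sup_t\big|S_n(t)-\sqrt{2\pi f(t)}\,W_n(t)\big|\ge c\qquad\P\text{-a.s.}
\]
\end{proposition}

For independent variables we can identify the exact moment condition.

\begin{theorem}\label{iid}
Let the $X_k$ be iid, centered and of variance $1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\E(X_0^2\one_{|X_0|>x})=O(1/\log x)$ as $x\to\infty$.
\item[(ii)] There is a white noise such that $\sup_t|S_n(t)-W_n(t)|=O(\sqrt n)$ almost surely.
\item[(iii)] For each $n$ there is a coupling with a white noise, such that the variables $n^{-1/2}\sup_t|S_n(t)-W_n(t)|$ form a tight sequence.
\end{enumerate}
\end{theorem}

Thus a finite variance is not enough, while $\E(X_0^2\log^+|X_0|)<\infty$ is. Condition (i) with $o$ in place of $O$ is the sufficient condition of Lin and Liu \cite{LL} for the Gumbel limit of the maximum.

\medskip

We now return to the law of the iterated logarithm. Put $J_n(t)=|W_n(t)|^2/n$. The next statement is immediate from \eqref{sip}.

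\begin{corollary}\label{lil}
Under the assumptions of Theorem \ref{main}, or those of Theorem \ref{iid} with (i), the following holds on one event of probability $1$:
\[
\sup_n\sup_t\big|\sqrt{I_n(t)}-\sqrt{f(t)J_n(t)}\big|<\infty\,.
\]
On this event, for every $t$ and every sequence $b_n\to\infty$,
\[
\limsup_{n\to\infty}\frac{I_n(t)}{b_n}=f(t)\limsup_{n\to\infty}\frac{J_n(t)}{b_n}\qquad(0\cdot\infty=0)\,.
\]
\end{corollary}

Take $b_n=\log\log n$ and suppose that $f>0$. The random set of frequencies at which the law of the iterated logarithm fails for $X$ is then \emph{the same set} as for the white noise. Likewise, the Gaussian case of \cite{ACH} gives $\max_tI_n(t)/(f(t)\log n)\to1$ almost surely. The next consequence uses the full strength of the rate $O(\sqrt n)$.

\begin{corollary}\label{slow}
Under the assumptions of Corollary \ref{lil}, the set $\{t:\sup_nI_n(t)<\infty\}$ has Hausdorff dimension $1$ almost surely.
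\end{corollary}

These frequencies are analogues of Kahane's slow points \cite{Ka}. A related result for random signs, on the points of convergence of random power series, is due to Michelen and Sawhney \cite{MS}.

\medskip

The method is not tied to the trigonometric system, as our last result shows.

\begin{theorem}\label{spencer}
Let $A$ be an $m\times n$ matrix with $m\ge n$ and $|A|_\infty\le1$, and let $0<\delta\le1/2$. A uniform vector $\xi\in\{-1,1\}^n$ and a standard normal vector $Z\in\R^n$ can be coupled so that
\[
\P\Big(|A(\xi-Z)|_\infty>C\sqrt{n\log\frac m{\delta n}}\Big)\le\delta\,,
\]
where $C$ is an absolute constant.
\end{theorem}

For fixed $\delta$ this is the order of Spencer's bound. It is optimal for Hadamard matrices, for which $|A(\xi-Z)|_\infty\ge|\xi-Z|_2$.

\section{Proofs}\label{sproofs}

The letters $C,c$ denote positive constants that may change from line to line. A dyadic interval is a set of integers $(u2^j,(u+1)2^j]$, with $u,j\ge0$ integers. When an integer $r$ is given, we put $n=2^r$, $B_r=(n,2n]$ and
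\[
[x]_r=n^{-1/2}\max_{k\in B_r}\sup_t\Big|\sum_{n<j\le k}\e^{ijt}x_j\Big|\,.
\]

\noindent\textbf{Proof of Theorem \ref{main}.} The proof has three ingredients. The main one is a coupling for martingales whose brackets are local.

Fix $n$. For each $g$ in a finite set, let $A_g$ be a matrix with $n$ columns such that
\begin{equation}\label{A}
A_g\text{ has at most }16n\text{ rows},\qquad|A_g|_\infty\le n^{-1/2},\qquad\|A_g\|_\op\le3\,.
\end{equation}
Let the $Y^g$ be continuous $\R^n$-valued martingales for a common filtration, started at $0$. Time runs through finitely many successive \emph{stages} $h$, each of which is a copy of $[0,\infty]$. Let $K_{g,h}\ge2$ be integers with $\sum_{g,h}1/K_{g,h}\le1$, and let $\omega_1,\dots,\omega_n$ be independent random elements. For all $g,g',h$ we assume that, during stage $h$,
\[
d\langle Y_k^g,Y_{k'}^{g'}\rangle=\Xi_{kk'}(s)\,ds\,,
\]
where, with $K=\max(K_{g,h},K_{g',h})$,
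\begin{equation}\label{L}
\begin{gathered}
\Xi_{kk'}=0\text{ if }|k-k'|>K,\qquad\Xi_{kk'}\text{ is a function of }(\omega_j)_{|j-k|\le K},\\
|\Xi_{kk'}(s)|\le K,\qquad\E|\Xi_{kk'}(s)|\le K\e^{-s}\,.
\end{gathered}
\end{equation}
Finally, let $\sigma_{g,h}$ bound the standard deviation of every coordinate of $A_gY^g$ at the end of stage $h$.

\begin{proposition}\label{key}
There are absolute constants $\gamma\in(0,1/100)$, $n_0$ and $C$ with the following property. Suppose that $n\ge n_0$ and that $K_{g,h}\le n^\gamma$ for all $g,h$. Then the terminal values $(Y^g)_g$ can be coupled with a centered Gaussian family $(G^g)_g$ having the same joint covariance so that, with probability at least $1-n^{-\gamma}$,
\[
\sum_g|A_g(Y^g-G^g)|_\infty\le C\Big(1+\sum_g\max_h\sigma_{g,h}\sqrt{\log K_{g,h}}\Big)\,.
\]
\end{proposition}

The second ingredient splits the process into bounded layers with independent blocks.

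\begin{lemma}\label{dec}
Under the assumptions of Theorem \ref{main}, one can construct iid variables $(\varepsilon_k)_{k\ge1}$ in $\R\times[0,1]$, a copy of $(X_k)_{k\ge1}$, and countably many centered sequences $Y^\ell$, together with integers $j_\ell\ge0$, $K_\ell\ge2^{j_\ell}$ and reals $\sigma_\ell\ge0$, such that the following holds.
\begin{enumerate}
\item[(a)] For each dyadic interval $I$ of length $2^{j_\ell}$, the vector $(Y_k^\ell)_{k\in I}$ is a function of $(\varepsilon_k)_{k\in I}$, and this function does not depend on $I$. The sum $\xi_I=\sum_{k\in I}|Y_k^\ell|$ satisfies $\xi_I\le K_\ell$ and $\E\xi_I^2\le2^{j_\ell}\sigma_\ell^2$.
\item[(b)] $X=\sum_\ell Y^\ell$, and $Y^\ell$ vanishes on $B_r$ when $j_\ell\ge r+2$. The restriction to $B_r$ of $X^r=\sum_{j_\ell\le r}Y^\ell$ is distributed as $(X_1,\dots,X_n)$.
\item[(c)] $\sum_\ell1/K_\ell\le1/2$ and $\sum_\ell\sigma_\ell\sqrt{\log K_\ell}<\infty$.
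\end{enumerate}
Moreover $f$ exists and is continuous, and $\varphi=\sqrt{2\pi f}$ satisfies, uniformly in $s,t\in\R$ as $r\to\infty$,
\begin{equation}\label{mod}
|\varphi(s)-\varphi(t)|^2\le C\sqrt n\,|s-t|+o(1/r)\,.
\end{equation}
\end{lemma}

The third ingredient disposes of the layers that are too large for Proposition \ref{key}.

\begin{lemma}\label{rem}
With the notation of Lemma \ref{dec}, $\Lambda_\ell=\sup_{r\ge1}r^{-1/2}[Y^\ell]_r$ satisfies $\E\Lambda_\ell\le C\sigma_\ell$, where $C$ is an absolute constant.
\end{lemma}

We first deduce the theorem from these three statements. Let $r$ be large, and let $L_r=\{\ell:K_\ell\le n^{\gamma/4}\}$. By (c), this set has at most $n^{\gamma/4}$ elements.

\medskip

1. \textbf{Reduction to bounded layers with a finite alphabet.} By Lemma \ref{rem} and (c), $\sum_\ell\Lambda_\ell\sqrt{\log K_\ell}$ is finite almost surely. Hence
\[
\Big[X-\sum_{\ell\in L_r}Y^\ell\Big]_r\le C\sum_{\ell\notin L_r}\Lambda_\ell\sqrt{\log K_\ell}\to0\qquad\P\text{-a.s.}
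\]
Take a finite partition of $\R\times[0,1]$. Let $\widetilde Y_k^\ell$ be the conditional expectation of $Y_k^\ell$ given the cells that contain the $\varepsilon_j$. If the partition is fine enough, then $\|Y_k^\ell-\widetilde Y_k^\ell\|_2\le n^{-3}$ for $k\in B_r$ and $\ell\in L_r$. Conditioning preserves the locality and the bounds in (a). Put $\widetilde Y=\sum_{\ell\in L_r}\widetilde Y^\ell$. By the Borel--Cantelli lemma, $[X-\widetilde Y]_r\to0$ almost surely.

\medskip

2. \textbf{Gaussian coupling on a block.} Reveal the cells of the $\varepsilon_j$, $j\in B_r$, by independent Wright--Fisher diffusions $\omega_j$, as in Section \ref{sWF}. This embeds each $\widetilde Y^\ell$ in a continuous martingale, with a single stage.

We apply Proposition \ref{key} with indices $g=(\nu,\ell)$, where $0\le\nu\le r$ and $\ell\in L_r$. We take $Y^g=\widetilde Y^\ell$, the matrix $A_g=A_\nu$ of Section \ref{sTP}, and
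\[
K_g=2(\nu+1)^2K_\ell^3\le n^\gamma\,.
\]
Then $\sum_g1/K_g\le1$, and \eqref{L} follows from (a) and \eqref{WF}. A row of $A_\nu$ is supported on a dyadic interval of length $n2^{-\nu}$. By (a), each coordinate of $A_\nu\widetilde Y^\ell$ therefore has variance at most
\[
\sigma_\ell^2\max(2^{-\nu},2^{j_\ell}/n)\le2^{-\nu/2}\sigma_\ell^2\,.
\]
By (c), $\sum_{\nu,\ell}2^{-\nu/4}\sigma_\ell\sqrt{\log K_{(\nu,\ell)}}$ is bounded independently of $r$.

The Gaussian vectors $G^{(\nu,\ell)}$ have the joint covariance of the $Y^g$, so they do not depend on $\nu$. Let $G$ be their sum over $\ell$. It has the covariance of $\widetilde Y$, and \eqref{chain} gives
\[
\P([\widetilde Y-G]_r>C)\le n^{-\gamma}\,.
\]

3. \textbf{Passage to a white noise.} Extend $G$ to a Gaussian pair $(G,G')$ with the covariance of $(\widetilde Y,X^r)$ on $B_r$. By (a) and (c), all the sums $\sum_{n<j\le k}\e^{ijt}(G_j-G_j')$ have ${\mathbb L}^2$ norm at most
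\[
\sqrt n\sum_{\ell\notin L_r}\sigma_\ell+n^{-1}=o(\sqrt{n/r})\,.
\]
By \eqref{gauss}, $[G-G']_r=o(1)$ outside an event of probability $O(n^{-2})$.

By (b), $G'$ is a piece of the stationary Gaussian sequence with spectral density $f$. We may thus write $G_k'=\sum_j\widehat\varphi(j)Z_{k-j}$, where $Z$ is a two-sided white noise and the $\widehat\varphi(j)$ are the Fourier coefficients of the even function $\varphi$. For $k\in B_r$ put
\[
\rho_k(t)=\sum_{n<j\le k}\e^{ijt}\big(G_j'-\varphi(t)Z_j\big)\,.
\]
By \eqref{mod},
\begin{align*}
\E|\rho_k(t)|^2&=\frac1{2\pi}\int_{-\pi}^\pi|\varphi(t-u)-\varphi(t)|^2\Big|\sum_{n<j\le k}\e^{iju}\Big|^2du\\
&\le C\sqrt n\log n+o(n/r)=o(n/r)\,.
\end{align*}
Outside an event of probability $O(n^{-2})$, the maximum of $|\rho_k(t)|$ over $k\in B_r$ and $t\in2\pi n^{-2}\Z$ is therefore $o(\sqrt n)$. Outside another such event, $[G']_r+[Z]_r\le C\sqrt r$ by \eqref{gauss}. Moving $t$ to the nearest point of this grid changes $\varphi(t)$ by $o(r^{-1/2})$. By Bernstein's inequality for trigonometric polynomials, it changes the sums involving $G'$ and $Z$ by $O(\sqrt{r/n})$. Hence $\max_k\sup_t|\rho_k(t)|=o(\sqrt n)$ outside these events.

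\medskip

4. \textbf{End of the proof.} Steps 2 and 3 give a joint law for the restrictions of $\widetilde Y$ and $Z$ to $B_r$. Realize $(Z_k)_{k\in B_r}$ as a function of $(\widetilde Y_k)_{k\in B_r}$ and of a fresh uniform variable. The vector $(\widetilde Y_k)_{k\in B_r}$ depends only on $(\varepsilon_k)_{k\in B_r}$, so these blocks of $Z$ are independent. Complete them by finitely many independent normal variables to get a white noise $(Z_k)_{k\ge1}$. By the Borel--Cantelli lemma, almost surely for all large $r$,
\[
\max_{k\in B_r}\sup_t\Big|\sum_{2^r<j\le k}\e^{ijt}\big(X_j-\varphi(t)Z_j\big)\Big|\le C2^{r/2}\,.
\]
Summing over $r$ gives \eqref{sip} for the copy of $X$. The conditional law of $Z$ given this copy transfers the result to the original sequence. \eop

We now prove the three ingredients. Proposition \ref{key} rests on the following lemma, which is the heart of the paper.

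\begin{lemma}\label{barrier}
Let $M=(M_a)_a$ be a finite-dimensional continuous square integrable martingale on $[0,\infty]$, with $M(0)=0$ and $d\langle M\rangle=T(s)\,ds$. Put $\Sigma=\E T$ and $\Delta=T-\Sigma$. Let $n\ge1$ and $y_a>0$. There is a continuous martingale $N$, with $N(0)=0$ and $d\langle N\rangle=\Sigma(s)\,ds$, that has the following property. Let
\[
\cS(s)=\Big\{a:\sup_{u\le s}\max(|M_a(u)|,|N_a(u)|)\ge y_a\Big\}\,,
\]
and let $\tD(s)$ be the restriction of $\Delta(s)$ to $\cS(s)\times\cS(s)$. For $\epsilon>0$, let $\Omega_\epsilon$ be the event on which
\[
\#\cS(\infty)\le n,\qquad n^{1/4}\int_0^\infty|\tD|_8\,ds\le\frac1{1400},\qquad n^{1/4}\int_0^\infty|\tD|_\infty\,ds\le\epsilon\,.
\]
Then
\[
\P\big(\Omega_\epsilon\cap\{|M_a(\infty)-N_a(\infty)|>2y_a+1\text{ for some }a\}\big)\le C\epsilon\,,
\]
where $C$ is an absolute constant.
\end{lemma}

The bracket of $N$ is deterministic, so $N(\infty)$ is Gaussian with the covariance of $M(\infty)$.

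\medskip

\noindent\textbf{Proof.} The function $\psi(x)=(1-x^2)^{-8}$ on $(-1,1)$ has second derivative $(16+272x^2)(1-x^2)^{-10}$. Consequently
\begin{equation}\label{psi}
0<\psi''\le288\,\psi^{5/4},\qquad(\psi')^2\le\psi\,\psi''\,.
\end{equation}
We construct $N$ progressively. Let $\tau_a$ be the time at which $a$ enters $\cS$, and put
\[
v_a(s)=(M_a-N_a)(s)-(M_a-N_a)(s\wedge\tau_a)\,,\qquad\Psi=\frac1n\sum_a\big(\psi(v_a)-1\big)\,.
\]
Let $\tau$ be the first time at which $\Psi=1$ or $\#\cS>n$. After $\tau$, and also as long as $\cS$ is empty, we take $dN=\Sigma^{1/2}dB$, where $B$ is an independent Brownian motion.

\medskip

\textit{Step 1: Construction.} Before $\tau$ we use a sequence of update times, the first of which is $0$. At each update we set $w_a=2\psi''(v_a)$ for $a\in\cS$. We keep these weights until $\cS$ changes or $\psi''(v_a)$ reaches $w_a$ for some $a\in\cS$. That moment is the next update.

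Between two updates, let $D=\mathrm{diag}(w_a)_{a\in\cS}$ and
\[
U=(D^{1/2}T_\cS D^{1/2})^{1/2},\qquad V=(D^{1/2}\Sigma_\cS D^{1/2})^{1/2}\,,
\]
where the subscript denotes restriction to $\cS$. If $\eta$ is a standard normal vector, then $D^{-1/2}U\eta$ and $D^{-1/2}V\eta$ have covariances $T_\cS$ and $\Sigma_\cS$. By Gaussian regression they extend to a jointly Gaussian pair $(\xi,\zeta)$ with covariances $T$ and $\Sigma$. A second regression gives $\zeta=F\xi+F'\eta'$, with $\eta'$ standard normal and independent of $\xi$. The matrices $F$ and $F'$ are Borel functions of $(T,\Sigma,\cS,w)$. We set
\[
dN=F\,dM+F'\,dB\,.
\]
The integral is well defined because $FTF^\top+F'F'^\top=\Sigma$. The bracket density of $(M,N)$ is the covariance of $(\xi,\zeta)$. Hence
\begin{equation}\label{br}
d\langle N\rangle=\Sigma\,ds\qquad\text{and}\qquad D^{1/2}\,d\langle v_\cS\rangle\,D^{1/2}=(U-V)^2\,ds\,.
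\end{equation}

There are only finitely many updates. Otherwise $N$, whose bracket is bounded, would extend continuously to their limit. Then $v$ would converge to a point of the compact set $\{\Psi\le1\}$, and no $\psi''(v_a)$ could double infinitely often. Since $\cS$ changes only finitely often, this is a contradiction.

\medskip

\textit{Step 2: The barrier is unlikely to be reached.} Before $\tau$ we have $\sum_{a\in\cS}\psi(v_a)\le2n$ and $\psi''(v_a)\le w_a$ for $a\in\cS$. By \eqref{psi}, applied at the last update,
\[
\Big(\sum_{a\in\cS}w_a^{4/5}\Big)^{5/4}\le576\,(2n)^{5/4}\le1400\,n^{5/4}\,.
\]
We apply It\^o's formula to $\Psi$, and use \eqref{br} and Lemma \ref{matrix}. The drift has density at most
\[
\frac1{2n}\tr(U-V)^2\le700\,n^{1/4}|\tD|_8\,.
\]
The bracket of the martingale part has density at most
\[
\frac1{n^2}\|U-V\|_\op^2\sum_{a\in\cS}\frac{\psi'(v_a)^2}{w_a}\le2800\,n^{1/4}|\tD|_\infty\,.
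\]
On $\Omega_\epsilon$ the total drift before $\tau$ is at most $1/2$. If $\Psi$ reaches $1$ on this event, the martingale part must therefore reach $1/2$ while its bracket is at most $2800\epsilon$. By Doob's inequality this has probability at most $11200\epsilon$. On the rest of $\Omega_\epsilon$ we have $|v_a(\infty)|<1$ for every $a$. Since $|M_a-N_a|\le2y_a$ up to time $\tau_a$, the lemma follows. \eop

\noindent\textbf{Proof of Proposition \ref{key}.} We shall choose a large absolute constant $R$, then a small $\gamma$, then a large $n_0$. There are at most $n^\gamma$ pairs $(g,h)$. Let $M$ be the martingale obtained by stacking the vectors $A_gY^g$, with $T$, $\Sigma$ and $\Delta$ as in Lemma \ref{barrier}. A deterministic time change maps the succession of stages onto $[0,\infty]$ and leaves all the integrals below unchanged.

\medskip

\textit{Step 1: Fluctuations of the bracket.} Fix $g,g',h$, and let $K$ be as in \eqref{L}. During stage $h$, the $(g,g')$ block of $\Delta$ is
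\[
\Delta^{gg'}=A_g(\Xi-\E\Xi)A_{g'}^\top\,.
\]
Put $\Theta(s)=|\Delta^{gg'}(s)|_{16}$.

By \eqref{L}, $\|\Xi_{kk'}(s)\|_{16}\le K\e^{-s/16}$. Summing first over $k'$, we see that each entry of $\Delta^{gg'}(s)$ is a sum of $n$ centered $2K$-dependent variables, each with ${\mathbb L}^{16}$ norm at most $6K^2\e^{-s/16}/n$. Split them into $2K+1$ families of independent variables. The Marcinkiewicz--Zygmund inequality bounds the ${\mathbb L}^{16}$ norm of the entry by $CK^3n^{-1/2}\e^{-s/16}$. There are at most $(16n)^2$ entries, so
\begin{equation}\label{mean}
\|\Theta(s)\|_2\le\|\Theta(s)\|_{16}\le CK^3n^{-3/8}\e^{-s/16}\,.
\end{equation}

Next we bound the variance of $\Theta(s)$. If a matrix $H$ is supported on the band $|k-k'|\le K$, then \eqref{A} gives
\[
|A_gHA_{g'}^\top|_2\le9|H|_2\,,\qquad|A_gHA_{g'}^\top|_\infty\le n^{-1}\sqrt{3Kn}\,|H|_2\,.
\]
Since $|\cdot|_{16}\le|\cdot|_2^{1/8}|\cdot|_\infty^{7/8}$, the seminorm $H\mapsto|A_gHA_{g'}^\top|_{16}$ is at most $CK^{1/2}n^{-7/16}|H|_2$ on band matrices. Let $Q$ be a subgradient of this seminorm at $\Xi(s)-\E\Xi(s)$. Then $|Q|_2\le CK^{1/2}n^{-7/16}$.

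Replace $\omega_j$ by an independent copy, and let $\Theta^{(j)}$ be the new value of $\Theta(s)$. At most $9K^2$ entries of $\Xi(s)$ change, each by at most $2K$, and they lie in the rows $|k-j|\le K$. By convexity,
\[
(\Theta(s)-\Theta^{(j)})_+^2\le36K^4\sum_{|k-j|\le K}\sum_{k'}Q_{kk'}^2\,.
\]
The Efron--Stein inequality $\Var\Theta\le\sum_j\E(\Theta-\Theta^{(j)})_+^2$ gives $\Var\Theta(s)\le CK^6n^{-7/8}$. Taking the geometric mean with \eqref{mean}, we get
\[
\|\Theta(s)-\E\Theta(s)\|_2\le CK^3n^{-13/32}\e^{-s/32}\,.
\]
We integrate in $s$ and apply Chebyshev's inequality. There are an absolute constant $C_0$ and an event $E$, of probability at least $1-Cn^{2\gamma-1/16}$, on which
\begin{equation}\label{E}
\int_{\text{stage }h}|\Delta^{gg'}|_{16}\,ds\le C_0(K_{g,h}K_{g',h})^3n^{-3/8}\qquad\text{for all }g,g',h\,.
\end{equation}
In particular, on $E$ the integral of $|\Delta|_\infty$ over all the stages is at most $C_0n^{8\gamma-3/8}$.

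\medskip

\textit{Step 2: Few coordinates become large.} Fix $g$ and $h$, and put
\[
K=K_{g,h},\qquad\bar\sigma=\sigma_{g,h}+K^{-2},\qquad y_{g,h}=\bar\sigma\sqrt{2R\log K},\qquad\lambda=y_{g,h}/\bar\sigma^2\,.
\]
Let $a$ range over the coordinates of $A_gY^g$. On $E$, at the end of stage $h$,
\[
\langle M_a\rangle\le\sigma_{g,h}^2+C_0n^{8\gamma-3/8}\le\bar\sigma^2\,.
\]
Stop the martingale ${\mathcal E}_a=\exp(\lambda M_a-\lambda^2\langle M_a\rangle/2)$ when $M_a$ reaches $y_{g,h}$ or when stage $h$ ends. It is bounded by $K^{2R}$. On $E$, its terminal value is at least $K^R$ if the level $y_{g,h}$ has been reached.

The terminal value of $\sum_a{\mathcal E}_a$ has mean at most $16n$. In each stage $\|T^{gg}\|_\op\le9|\Xi|_2$, and \eqref{L} gives $\E|\Xi(s)|_2\le Cn^{(1+3\gamma)/2}\e^{-s/2}$. Also $\lambda^2\le2RK^5$. The variance of this terminal value is therefore at most
\[
16n\lambda^2K^{4R}\,\E\int\|T^{gg}\|_\op\,ds\le CR\,n^{3/2+(4R+8)\gamma}\,.
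\]
So $\sum_a{\mathcal E}_a\le17n$, except with probability $CRn^{(4R+8)\gamma-1/2}$.

The same argument applies to $-M$. It also applies to $\pm N$, for any continuous martingale $N$ started at $0$ with bracket density $\Sigma$, because $\|\Sigma^{gg}\|_\op\le\E\|T^{gg}\|_\op$. We conclude that on $E$, outside an event of probability $CRn^{(4R+9)\gamma-1/2}$, the following holds for all $g$ and $h$:
\begin{equation}\label{few}
\#\big\{a\text{ in block }g:\ |M_a|\text{ or }|N_a|\text{ reaches }y_{g,h}\text{ by the end of stage }h\big\}\le68\,nK_{g,h}^{-R}\,.
\end{equation}

\textit{Step 3: Application of Lemma \ref{barrier}.} Put $\beta_g=\max_hK_{g,h}^{-2}$ and $y_g=\max_hy_{g,h}$. Apply the lemma to the coordinates $M_a/\beta_g$, with thresholds $y_g/\beta_g$, and write the resulting Gaussian martingale as $(N_a/\beta_g)$.

Suppose that \eqref{E} and \eqref{few} hold, and that $R\ge8$. Then $\#\cS(\infty)\le n$. During stage $h$, the $(g,g')$ block of $\tD$ has at most $(68n)^2(K_{g,h}K_{g',h})^{-R}$ entries. These are entries of $\Delta^{gg'}$ divided by $\beta_g\beta_{g'}$. By H\"older's inequality and \eqref{E},
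\[
n^{1/4}\int|\tD|_8\,ds\le2C_0\sum_{g,g',h}(K_{g,h}K_{g',h})^{5-R/16}\le2C_0\,4^{6-R/16}\,,
\]
provided that $R\ge96$. We fix $R$ so that the right-hand side is at most $1/1400$. For small $\gamma$ and large $n$, we also have
\[
n^{1/4}\int|\tD|_\infty\,ds\le C_0n^{12\gamma-1/8}\le n^{-1/16}\,.
\]
Lemma \ref{barrier} shows that, with probability at least $1-n^{-\gamma}$, the terminal values satisfy $|M_a-N_a|\le2y_g+\beta_g$ for every $g$ and every $a$ in block $g$. The sum over $g$ of these bounds is as claimed, because $K^{-2}\sqrt{\log K}\le1/K$. Finally, the terminal value of $N$ has the law of $(A_gG^g)_g$, and we draw $(G^g)_g$ from its conditional law given that value. \eop

\noindent\textbf{Proof of Lemma \ref{dec}.} Let $\mu_j$ be the law of $(X_1,\dots,X_{2^j})$. We construct sequences $X^j$ whose restrictions to the dyadic intervals of length $2^j$ are independent with law $\mu_j$. Let $X^0$ be iid with law $\mu_0$.

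Let $j\ge1$. By the definition of $\kappa$, there is a coupling of $\mu_{j-1}\otimes\mu_{j-1}$ with $\mu_j$ such that the two vectors agree on their first half, and their $\ell^1$ distance has ${\mathbb L}^2$ norm at most $\kappa(2^{j-1})+1$. On each dyadic interval $I$ of length $2^j$, pass from $X^{j-1}$ to $X^j$ through this coupling, using a fresh uniform variable.

Attach this variable to the last point of the first half of $I$. Each $k\ge1$ receives exactly one uniform variable $u_k$, and we put $\varepsilon_k=(X_k^0,u_k)$. Since first halves are never modified, $X_k^j$ no longer depends on $j$ once $2^j\ge k$. The limit is a copy of $(X_k)_{k\ge1}$.

Put $D^0=X^0$ and $D^j=X^j-X^{j-1}$. Let $\xi^j$ be the $\ell^1$ norm of $D^j$ on a dyadic interval of length $2^j$, and let $s_j=2^{-j/2}\|\xi^j\|_2$. By \eqref{cond} and the monotonicity of $\kappa$,
\begin{equation}\label{sj}
\sum_{j\ge0}\sqrt{j+1}\,s_j<\infty\,.
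\end{equation}
Also $\|\xi^j\|_p\le2^j\|X_0\|_p$.

Fix an integer $q$ with $q(p-2)\ge p+1$. For $\ell=(j,m)$ with $m\ge0$, define $Y^\ell$ on each dyadic interval of length $2^j$ as the centered version of $D^j\one_{E_m}$, where
\[
E_0=\{\xi^j\le2^{qj}\}\,,\qquad E_m=\{2^{qj+m-1}<\xi^j\le2^{qj+m}\}\quad(m\ge1)\,.
\]
Then (a) and (b) hold with
\[
j_\ell=j\,,\qquad K_\ell=2^{qj+m+3}\,,\qquad\sigma_\ell=2^{1-j/2}\|\xi^j\one_{E_m}\|_2\,.
\]
We have $\sigma_{(j,0)}\le2s_j$. For $m\ge1$, Markov's inequality gives $\sigma_{(j,m)}\le C2^{-j-m(p-2)/2}$. Together with \eqref{sj}, this proves (c).

Finally, let $\varphi_j(t)=2^{-j/2}\|S_{2^j}(t)\|_2$. Comparing $X^j$ with $X^{j-1}$ on $(0,2^j]$ gives $|\varphi_j-\varphi_{j-1}|\le s_j$. So $\varphi_j$ converges uniformly to a continuous function $\varphi$, and $\sup|\varphi-\varphi_j|=o(j^{-1/2})$ by \eqref{sj}. The functions $\varphi_j^2/2\pi$ are Fej\'er means of the spectral measure, which therefore has the density $\varphi^2/2\pi$. The $\varphi_j^2$ are uniformly bounded trigonometric polynomials of degree less than $2^j$, so
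\[
|\varphi_j(s)-\varphi_j(t)|^2\le|\varphi_j^2(s)-\varphi_j^2(t)|\le C2^j|s-t|\,.
\]
Taking $j=\lfloor r/2\rfloor$ gives \eqref{mod}. \eop

\noindent\textbf{Proof of Lemma \ref{rem}.} We may assume that $\sigma_\ell=1$. Put $m=2^{j_\ell}$, and let $\xi_1,\xi_2,\dots$ be the variables $\xi_I$ of the successive blocks, which are iid. By the maximal ergodic inequality,
\[
\Gamma=\sup_{k\ge1}\frac1{km}\sum_{b\le k}(\xi_b^2+\E\xi_b^2)
\]
satisfies $\P(\Gamma>v)\le2/v$. By (b) we need only consider $2n\ge m$.

Fix $t$, and let $\eta_b$ be the real part, or the imaginary part, of the sum of $\e^{ikt}Y_k^\ell$ over the $b$-th block. The $\eta_b$ are independent and centered, and $|\eta_b|\le\xi_b$. Since $\e^{x-x^2/2}\le1+x+x^2/2$, the sequence
\[
\exp\Big(\lambda\sum_{b\le k}\eta_b-\frac{\lambda^2}2\sum_{b\le k}(\eta_b^2+\E\eta_b^2)\Big)
\]
is a supermartingale for every real $\lambda$ (compare \cite{BT}). Therefore
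\[
\P\Big(\max_{k\le2n/m}\Big|\sum_{b\le k}\eta_b\Big|>x,\ \Gamma\le v\Big)\le2\e^{-x^2/(4nv)}\,.
\]
On $\{\Gamma\le v\}$, an incomplete block contributes at most $\sqrt{2nv}$. Take $v=u^{3/2}$, and apply \eqref{grid} with a grid of $16n$ points. For $u$ larger than an absolute constant,
\[
\P([Y^\ell]_r>u\sqrt r,\ \Gamma\le u^{3/2})\le C2^r\e^{-c\sqrt u\,r}\,.
\]
Summing over $r$ gives $\P(\Lambda_\ell>u)\le Cu^{-3/2}$, and the lemma follows. \eop

\noindent\textbf{Proof of Proposition \ref{opt}.} Let $G$ be the stationary Gaussian sequence with spectral density $f$. There are $d\ge1$ and a bounded $1$-Lipschitz function $\Phi$ on $\R^d$ such that
\[
\delta=|\E\Phi(X_1,\dots,X_d)-\E\Phi(G_1,\dots,G_d)|>0\,.
\]
Choose a real even trigonometric polynomial $b$ with $\sup|b-\sqrt{2\pi f}|\le\epsilon$, and put $G_k^b=\sum_j\widehat b(j)Z_{k-j}$. Let $\delta_n$ be the normalized supremum in the statement. Parseval's identity gives
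\[
\Big(\frac1n\sum_{\deg b<k\le n-\deg b}(X_k-G_k^b)^2\Big)^{1/2}\le\delta_n+\epsilon\Big(\frac1n\sum_{k\le n}Z_k^2\Big)^{1/2}\,.
\]
Average $\Phi$ along $X$ and along $G^b$, and apply the ergodic theorem to each sequence. Almost surely,
\[
\delta-\epsilon\sqrt d\le\sqrt d\,\big(\liminf_n\delta_n+\epsilon\big)\,.
\]
Letting $\epsilon\to0$ gives the result with $c=\delta/\sqrt d$. \eop

\noindent\textbf{Proof of Theorem \ref{iid}.} Write $\eta(x)=\E(X_0^2\one_{|X_0|>x})$. Clearly (ii) implies (iii).

\medskip

1. \textbf{(i) implies (ii).} We reveal the large values first, one stage at a time. Let $x_h=2^{2^h}$ for $h\ge0$, and $x_{-1}=0$. For large $r$, let $h^*$ be the largest $h$ with $x_h\le n^{\gamma/4}$. Then $x_{h^*}>n^{\gamma/8}$. Let $V_k$ be $X_k\one_{|X_k|\le x_{h^*}}$ rounded toward $0$ to a multiple of $n^{-3}$, and put $Y_k=V_k-\E V_k$.

The stages are $h=h^*,h^*-1,\dots,0$, in this order. At the start of stage $h$, the value of $V_k\one_{|V_k|>x_h}$ is known. If it is nonzero, nothing happens at site $k$. Otherwise we reveal $V_k\one_{|V_k|>x_{h-1}}$ by a Wright--Fisher diffusion started at its conditional law. The sites $k\in B_r$ evolve independently, and we follow the conditional expectation of $Y_k$.

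In stage $h$ the function being averaged is bounded by $x_h$. By \eqref{WF}, condition \eqref{L} holds with
\[
g=\nu\in\{0,\dots,r\}\,,\qquad A_g=A_\nu\,,\qquad K_{\nu,h}=8(\nu+1)^2x_h^2\le n^\gamma\,.
\]
Also $\sum_{\nu,h}1/K_{\nu,h}\le1$.

At the end of stage $h$, the conditional expectation of $V_k$ equals $V_k$ on $\{|V_k|>x_{h-1}\}$. Elsewhere it equals a constant of modulus at most $x_{h-1}$. Its variance is thus at most $4\eta(x_{h-1})\le C2^{-h}$. So we may take $\sigma_{\nu,h}^2=C2^{-\nu-h}$, and
\[
\max_h\sigma_{\nu,h}\sqrt{\log K_{\nu,h}}\le C2^{-\nu/2}\sqrt{\log(\nu+2)}\,.
\]
Proposition \ref{key} and \eqref{chain} give a white noise on $B_r$ with
\[
\P\big([Y-\|Y_0\|_2Z]_r>C\big)\le n^{-\gamma}\,.
\]
Since $|1-\|Y_0\|_2|\le Cr^{-1/2}$, the bound \eqref{gauss} lets us replace $\|Y_0\|_2$ by $1$.

As in part 4 of the proof of Theorem \ref{main}, it remains to show that $\limsup_r[X-Y]_r\le C$ almost surely. The rounding is negligible. Put $b_r=\sqrt n/r$.

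The centered versions of the variables $X_k\one_{x_{h^*}<|X_k|\le b_r}$ have variance at most $C/r$ and are bounded by $2b_r$. Bernstein's exponential inequality and \eqref{grid} show that their contribution exceeds a suitable constant with probability $O(n^{-2})$.

The contribution of the values larger than $b_r$ is at most
\[
n^{-1/2}\sum_{k\in B_r}|X_k|\one_{|X_k|>b_r}+\sqrt n\,\E(|X_0|\one_{|X_0|>b_r})\,.
\]
The second term is the mean of the first, and it is at most $r\eta(b_r)\le C$. Almost surely, for large $r$, no $|X_k|$ with $k\in B_r$ exceeds $\sqrt n$. Once such values are removed, the first term has variance at most $\E(X_0^2\one_{b_r<|X_0|\le\sqrt n})$. The sum of these variances over $r$ is at most $C\,\E(X_0^2\log\log(16+|X_0|))$, which is finite by (i). Chebyshev's inequality and the Borel--Cantelli lemma complete the proof of (ii).

\medskip

2. \textbf{(iii) implies (i).} The idea is that the rare large values of $X$ select a set of frequencies on which $S_n$ is biased, and they carry too little entropy to select such a set for $W_n$.

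For $1\le a\le q=\lfloor(n-1)/2\rfloor$ and $y\in\R^n$, put
\[
\widehat y_a=\sqrt{2/n}\sum_{k=1}^ny_k\cos(2\pi ak/n)\,.
\]
These linear forms are orthonormal and vanish on constant vectors. By (iii), there is $C_1$ such that for every $n$ we have $\max_a|\widehat X_a-\widehat Z_a|\le C_1$ with probability at least $1/2$.

Fix a large $x$ with $\eta(x)>0$. Let $V_k$ be $X_k\one_{|X_k|>x}$ rounded toward $0$ to an integer, and put $v^2=\Var V_0$. Then
\[
\E(X_0V_0)\ge\eta(x)/2\,,\qquad0<v^2\le\eta(x)\,,\qquad\E|V_0|\le1/x\,.
\]
Define $u$ by $\P(Z_1>u)=x^{-1/2}$, and let ${\mathcal T}(y)=\{a:\widehat y_a>uv\}$.

By Lindeberg's theorem, the pairs $(\widehat X_a,\widehat V_a)$ and $(\widehat X_{a'},\widehat V_{a'})$ converge to two independent Gaussian pairs with the covariance of $(X_0,V_0)$, uniformly in $a\ne a'$. We apply Chebyshev's inequality, after a truncation that is justified by $\E\widehat X_a^2=1$. In probability as $n\to\infty$, we get $\#{\mathcal T}(V)/q\to x^{-1/2}$ and
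\[
\frac1{\#{\mathcal T}(V)}\sum_{a\in{\mathcal T}(V)}\widehat X_a\to\frac{\E(X_0V_0)}v\,\E(Z_1\mid Z_1>u)\ge\frac u2\sqrt{\eta(x)}\,.
\]

On the other hand, $|V|_1\le2n/x$ with probability tending to $1$. For large $x$, the number of $y\in\Z^n$ with $|y|_1\le2n/x$ is at most
\[
x^{2n/x}\Big(\sum_{m\in\Z}x^{-|m|}\Big)^n\le\e^{n/(10\sqrt x)}\,.
\]
For each such $y$ with $\#{\mathcal T}(y)\ge q/(2\sqrt x)$, the average of $\widehat Z_a$ over ${\mathcal T}(y)$ exceeds $1$ with probability at most $\e^{-q/(4\sqrt x)}$. Since $q\sim n/2$, a union bound shows that the average of $\widehat Z_a$ over ${\mathcal T}(V)$ is at most $1$ with probability tending to $1$.

Comparing the two averages gives $u\sqrt{\eta(x)}\le2(C_1+1)$. As $u^2\sim\log x$, this is (i). \eop

\noindent\textbf{Proof of Corollary \ref{slow}.} By Corollary \ref{lil} it suffices to treat $J_n$. We use a multiplicative martingale in the manner of Kahane. Put
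\[
\zeta_r(t)=n^{-1/2}\max_{k\in B_r}\Big|\sum_{n<j\le k}\e^{ijt}Z_j\Big|\,.
\]
If $\sup_r\zeta_r(t)<\infty$, then $\sup_nJ_n(t)<\infty$.

Fix $\alpha\in(0,1)$. Since $\E\zeta_r(t)^2\le4$, there is a $1$-Lipschitz function $\chi:\R_+\to[0,1]$ with compact support such that $\E\chi(\zeta_r(t))\ge2^{-\alpha}$ for all $r$ and $t$. The processes $F_r(t)=\chi(\zeta_r(t))/\E\chi(\zeta_r(t))$ are independent, continuous and bounded by $2^\alpha$.

As a function of $Z$, the variable $\zeta_r(t)$ has almost everywhere a gradient of the form $n^{-1/2}(\cos(jt+\theta))_{n<j\le k}$. For $t,t'\in[0,\pi]$, the inner product of two such vectors is at most $\pi/(n|t-t'|)$ in modulus. The Gaussian covariance identity expresses a covariance as an average of inner products of gradients. It gives
\[
\E(F_r(t)F_r(t'))\le\min\big(2^\alpha,\ 1+C2^{-r}/|t-t'|\big)\,,
\]
and hence $\prod_{r\le m}\E(F_r(t)F_r(t'))\le C|t-t'|^{-\alpha}$ for all $m$.

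The measures $\prod_{r\le m}F_r(t)\,dt$ on $[0,\pi]$ thus form a martingale that is bounded in ${\mathbb L}^2$. Their weak limit has expected mass $\pi$, and is carried by the closed set where every $\zeta_r(t)$ lies in the support of $\chi$. By Fatou's lemma, its $d$-energy is finite for $d<1-\alpha$. So $\{t:\sup_nJ_n(t)<\infty\}$ has dimension at least $1-\alpha$ with positive probability. This set does not change when finitely many $Z_k$ are modified. We conclude by Kolmogorov's zero--one law, letting $\alpha\to0$. \eop

\noindent\textbf{Proof of Theorem \ref{spencer}.} Reveal the signs by independent Wright--Fisher diffusions. Let $\xi(s)$ be the conditional mean of $\xi$, and put $M=n^{-1/2}A\xi(s)$. As in Step 1 of the proof of Proposition \ref{key},
\[
\|\Delta_{aa'}(s)\|_{16}\le Cn^{-1/2}\e^{-s/16}\,.
\]
Put $u=m/(\delta n)\ge2$, and apply Lemma \ref{barrier} with $y_a=\sqrt{2R\log u}$. The variables $M_a(\infty)$ and $N_a(\infty)$ are subgaussian with parameter $1$. Doob's inequality gives $\P(a\in\cS(\infty))\le4u^{-R}$. By the inequalities of Markov, Jensen and Cauchy--Schwarz,
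\[
\P(\#\cS(\infty)>n)\le4\delta u^{1-R},\qquad\E\Big(n^{1/4}\int_0^\infty|\tD|_8\,ds\Big)\le Cu^{1/4-R/16}\,.
\]
Let $c>0$ be a small absolute constant. If $R$ is large enough, these bounds are at most $\delta/3$ and $c\delta^2$ respectively. Since $|\tD|_\infty\le|\tD|_8$, the event $\Omega_{3c\delta}$ has probability at least $1-2\delta/3$. Lemma \ref{barrier} then gives
\[
|M(\infty)-N(\infty)|_\infty\le2\sqrt{2R\log u}+1
\]
with probability at least $1-\delta$. Finally, $N(\infty)$ is distributed as $n^{-1/2}AZ$. \eop

\section{Examples}\label{sex}

In each example we check \eqref{cond2}. Throughout this section $p>2$.

\subsection{Linear processes and their functions}

Let $(\varepsilon_k)_{k\in\Z}$ be iid, centered and in ${\mathbb L}^p$. Let $h$ be Lipschitz, and let $X_k$ be the centered version of $h(\sum_{j\ge0}c_j\varepsilon_{k-j})$. Replacing $(\varepsilon_j)_{j\le0}$ by an independent copy gives
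\[
\|X_k-X_k^*\|_2\le C\Big(\sum_{j\ge k}c_j^2\Big)^{1/2}\,.
\]
So Theorem \ref{main} applies when $c_j=O(j^{-1}(\log j)^{-b})$ for some $b>3/2$.

Long memory can be handled away from the origin. Let $h(x)=x$ and $c_j=(j+1)^{-\alpha}$, with $1/2<\alpha\le1$. The theorem applies to $X_k-X_{k-1}$, which has spectral density $|1-\e^{it}|^2f(t)$ and Fourier transform
\[
(1-\e^{it})S_n(t)-\e^{it}X_0+\e^{i(n+1)t}X_n\,.
\]
Since $X_n=o(\sqrt n)$ almost surely, the bound in Corollary \ref{lil} holds uniformly on compact subsets of $(0,2\pi)$.

\subsection{Iterated random functions}

Let $Y_k=F(Y_{k-1},\varepsilon_k)$ be a stationary causal solution in ${\mathbb L}^p$, with iid $\varepsilon_k$. Assume that
\[
\|F(x,\varepsilon_0)-F(y,\varepsilon_0)\|_2\le\rho|x-y|\qquad\text{for some }\rho<1\,.
\]
Let $X_k=h(Y_k)-\E h(Y_k)$, with $h$ Lipschitz. Restarting the recursion from an independent copy of $Y_0$ gives $\|X_k-X_k^*\|_2\le C\rho^k$. Theorem \ref{main} applies, with no irreducibility assumption.

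\subsection{Absolutely regular sequences and Markov chains}

Let $\beta(k)$ be the coefficient of absolute regularity between ${\mathcal F}_0$ and $\sigma(X_j,j\ge k)$. The maximal coupling of Goldstein \cite{Go} and Berbee \cite{Be} provides a copy $X^*$, independent of ${\mathcal F}_0$, such that
\[
\P(X_j\ne X_j^*\text{ for some }j\ge k)\le\beta(k)\qquad\text{for every }k\ge1\,.
\]
H\"older's inequality gives $\|X_k-X_k^*\|_2\le2\|X_0\|_p\,\beta(k)^{1/2-1/p}$. We obtain the following.

\begin{corollary}
If $\E|X_0|^p<\infty$ and $\beta(k)=O(k^{-b})$ for some $b>p/(p-2)$, then the conclusions of Theorem \ref{main} and of Corollaries \ref{lil} and \ref{slow} hold. For bounded variables it suffices that $b>1$.
\end{corollary}

The exponent $p/(p-2)$ is the one in the classical mixing condition for the central limit theorem. In particular, the corollary covers every centered ${\mathbb L}^p$ function of a stationary geometrically ergodic Markov chain.

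\section{Appendix}

\subsection{Facts about trigonometric polynomials}\label{sTP}

Let $P(t)=\sum_{k\in I}x_k\e^{ikt}$, where $I$ is an interval of at most $m$ integers. By Bernstein's inequality, $|P|$ is Lipschitz with constant $m\sup|P|$. Since $\sqrt2/(1-\pi/8)<3$,
\begin{equation}\label{grid}
\sup_t|P(t)|\le3\max_{t\in\frac{2\pi}{8m}\Z}\max\big(|\mathrm{Re}\,P(t)|,|\mathrm{Im}\,P(t)|\big)\,.
\end{equation}
Suppose that $x$ is a centered Gaussian vector and that all the sums in the definition of $[x]_r$ have ${\mathbb L}^2$ norm at most $v\sqrt n$. Then \eqref{grid} and a union bound give
\begin{equation}\label{gauss}
\P([x]_r>Cv\sqrt r)\le Cn^{-2}\,.
\end{equation}

For $0\le\nu\le r$, let $A_\nu$ be the matrix with rows
\[
n^{-1/2}\big(\one_I(k)\cos kt\big)_{k\in B_r}\qquad\text{and}\qquad n^{-1/2}\big(\one_I(k)\sin kt\big)_{k\in B_r}\,.
\]
Here $I$ ranges over the dyadic subintervals of $B_r$ of length $m=n2^{-\nu}$, and $t$ over $\frac{2\pi}{8m}\Z\cap[0,2\pi)$. There are $16n$ rows, and the discrete Parseval identity gives $|A_\nu x|_2^2=8\cdot2^{-\nu}|x|_2^2$. So \eqref{A} holds. Every interval $(n,k]$ with $k\in B_r$ is a disjoint union of dyadic intervals of distinct lengths. By \eqref{grid},
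\begin{equation}\label{chain}
[x]_r\le3\sum_{\nu=0}^r|A_\nu x|_\infty\,.
\end{equation}

\subsection{A martingale embedding}\label{sWF}

Let $\mu$ be a probability on a finite alphabet. The Wright--Fisher diffusion without mutation (see \cite[Chapters 8 and 10]{EK}) is a continuous martingale $p(s)$ with values in the simplex, such that $p(0)=\mu$ and
\[
d\langle p_x,p_{x'}\rangle=(p_x\one_{x=x'}-p_xp_{x'})\,ds\,.
\]
By It\^o's formula, $H=1-\sum_xp_x^2$ satisfies $\E H(s)=H(0)\e^{-s}\le\e^{-s}$. Hence $p(\infty)$ is the point mass at a random letter, whose law is $\mu$.

Run independent diffusions $p_j$ at finitely many sites $j$. For a function $F$ of the letters, let $F(s)$ be its integral under $\bigotimes_jp_j(s)$. This is affine in each $p_j$, so it is a continuous martingale. It starts at the mean of $F$ and ends at the value of $F$ on the revealed letters. Let $F_j(x)$ be the same integral with the $j$-th letter fixed at $x$. Then
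\begin{equation}\label{WF}
\begin{gathered}
d\langle F,F'\rangle=\sum_j\Cov_{p_j(s)}(F_j,F_j')\,ds\,,\\
|\Cov_{p_j(s)}(F_j,F_j')|\le2\sup|F|\,\sup|F'|\;H_j(s)\,.
\end{gathered}
\end{equation}
Only the sites on which both $F$ and $F'$ depend contribute to the sum. The bound follows from
\[
\Cov_p(u,v)=\frac12\sum_{x\ne x'}p_xp_{x'}(u_x-u_{x'})(v_x-v_{x'})\,.
\]
It does not involve the size of the alphabet.

\subsection{A matrix inequality}

\begin{lemma}\label{matrix}
Let $T$ and $\Sigma$ be positive semidefinite matrices, $\Delta=T-\Sigma$, and $D=\mathrm{diag}(w_a)$ with $w_a>0$. Put $U=(D^{1/2}TD^{1/2})^{1/2}$, $V=(D^{1/2}\Sigma D^{1/2})^{1/2}$ and $m=\sum_aw_a^{4/5}$. Then
\[
\tr(U-V)^2\le m^{5/4}|\Delta|_8\,,\qquad\|U-V\|_\op^2\le m^{5/4}|\Delta|_\infty\,.
\]
\end{lemma}

\noindent\textbf{Proof.} We start with the argument of Powers and St{\o}rmer \cite{PS}. Let $z$ be a unit eigenvector of $U-V$ with eigenvalue $\lambda$. Then $z^\top(U^2-V^2)z=\lambda\,z^\top(U+V)z$ and $|\lambda|\le z^\top(U+V)z$. Hence
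\[
\lambda^2\le|z^\top D^{1/2}\Delta D^{1/2}z|\,.
\]
The right-hand side is at most $|\Delta|_\infty\sum_aw_a\le m^{5/4}|\Delta|_\infty$, which proves the second inequality.

Summing over an orthonormal eigenbasis bounds $\tr(U-V)^2$ by the trace norm of
\[
D^{1/5}\big(D^{3/10}\Delta D^{3/10}\big)D^{1/5}\,.
\]
By H\"older's inequality for Schatten norms, with exponents $4,2,4$, this norm is at most
\[
m^{1/2}\Big(\sum_{a,a'}(w_aw_{a'})^{3/5}\Delta_{aa'}^2\Big)^{1/2}\le m^{1/2}\,m^{3/4}|\Delta|_8\,.
\]
The last step is the usual H\"older inequality with exponents $4/3$ and $4$. \eop

\end{document}
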